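# Ising model with varying spin strength on a quenched scale-free network: scaling functions, amplitude ratios and crossover to the annealed solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scaling functions and critical amplitude ratios of the Ising model with power-law distributed spin strength have so far been obtained in the annealed network approximation [Krasnytska, Condens. Matter Phys., 2024, **27**, 33603]. We derive them rigorously for a network with frozen links, and find a different phase diagram. The cooperative part of the free energy belongs to a universality class fixed by the degree exponent $\lambda$ alone, for every strength exponent $\mu>2$. The $\mu$-dependent class of the annealed solution is an intermediate regime of highly connected networks. For minimal degree $\kappa\gg1$ it ends at a reduced temperature of order $\kappa^{3-\mu}$, and we obtain the crossover function explicitly.

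**Key words:** phase transitions, Ising model, scaling functions, critical amplitude ratios, crossover, quenched network

## 1. Introduction, motivation

Agents that choose between two states need not have equal influence. Krasnytska, Berche, Holovatch and Kenna [1,2] modelled this by giving each Ising spin a quenched random strength $S$, with density

$$q(S)=(\mu-1)S^{-\mu},\qquad S\ge1,\quad \mu>2. \tag{1.1}$$

On a scale-free network with degree exponent $\lambda$ they found three universality classes:

- Region I, $\lambda,\mu>5$, has mean-field exponents.
- Region II, $3<\mu<\min(5,\lambda)$, has $\mu$-dependent exponents.
- Region III, $3<\lambda<\min(5,\mu)$, has $\lambda$-dependent exponents.

The borders carry logarithmic corrections, and for $\mu\le3$ the system is ordered at all temperatures. Krasnytska [3] computed the scaling functions and amplitude ratios inside the three regions. These works use the annealed approximation, which there amounts to replacing the adjacency matrix by its mean $k_ik_j/(N\langle k\rangle)$.

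For equal spins this approximation gives the correct exponents. The quenched exponents were predicted in [4,5], and $\beta,\delta,\gamma$ were established by Dommers, Giardinà and van der Hofstad [6]. The annealed ones were established in [7], and scaling functions were obtained from Landau theory in [8,9]. Related studies concern degree-dependent couplings [10], the high-connectivity limit [11], and annealing of the degrees [12].

Unequal spins behave differently. A frozen link transmits order through the factor $\tanh(SS'/T)<1$, so a very strong spin with few neighbours has bounded influence. In the annealed approximation its influence is proportional to $S$. We determine the consequences of this saturation. Theorem 1 solves the critical region of the quenched model, including the lines and the strip $2<\mu\le3$ omitted in [3]. Theorem 2 gives one equation of state for highly connected networks, which contains both the quenched asymptotics and the results of [3] as limits.

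Section 2 treats the free energy and the critical temperature. Section 3 collects definitions. Section 4 states and proves the results, and Section 5 compares the two kinds of network.

## 2. The model: free energy and phase diagram

Give $N$ nodes independent degrees with law $P(k)=c_\lambda k^{-\lambda}$, $k\ge\kappa$, where $\lambda>3$ and $\kappa\ge2$. Pair the half-edges uniformly and discard self-loops. Draw the strengths from (1.1), independently of each other and of the graph. The Hamiltonian is

$$\mathcal H=-\sum_{\text{links }ij}S_iS_j\sigma_i\sigma_j-h\sum_iS_i\sigma_i,\qquad\sigma_i=\pm1 .$$

Write $b=1/T$, $B=h/T>0$, and let $\psi(b,B)=\lim N^{-1}\mathbb E\ln Z_N$. Brackets $\langle\cdot\rangle$ denote averages over $q$ or $P$, and $\|\cdot\|$ is the norm of $L^2(q)$.

The graph converges locally to a Galton–Watson tree [15]. Its root has degree law $P$, and every other node has $K$ children, with $\mathbb P(K=k-1)=kP(k)/\langle k\rangle$. Put $\nu=\mathbb EK>1$ and

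$$\theta(S,S')=\tanh(bSS'),\qquad t=\tanh(BS),\qquad a\oplus a'=\frac{a+a'}{1+aa'} .$$

The magnetization $r$ of a node within its own subtree satisfies

$$r=t\oplus a_1\oplus\dots\oplus a_K,\qquad a_j=\theta(S,S_j)\,r_j . \tag{2.1}$$

Let $r_\circ$ be the same expression at the root. We remove the contributions of free spins and independent links by defining the cooperative part

$$\psi_s=\psi-\langle\ln2\cosh BS\rangle-\tfrac12\langle k\rangle\langle\ln\cosh bSS'\rangle .$$

**Lemma 1.** *For $B>0$, free and plus boundary conditions give the same solution of (2.1). It is increasing and continuously differentiable in $b$ and $B$, with locally uniform deterministic bounds on its derivatives. The limit $\psi$ exists, and*

$$m:=\partial_B\psi_s=\mathbb E[S(r_\circ-t)],\qquad \partial_b\psi_s=\frac{\langle k\rangle}2\,\mathbb E\Big[\partial_b\theta(S,S')\,\frac{rr'}{1+\theta rr'}\Big], \tag{2.2}$$

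*where $(S,r)$ and $(S',r')$ are independent copies.*

*Proof.* Put $x=\operatorname{artanh}r$ and $\xi_j=\operatorname{artanh}a_j$, so that $x=BS+\sum_j\xi_j$. Then

$$d\ln r=\frac{2S\,dB}{\sinh2x}+\sum_j\frac{\sinh2\xi_j}{\sinh2x}\,\big(d\ln r_j+d\ln\theta(S,S_j)\big).$$

The weights in the sum add up to at most $\sinh(2x-2BS)/\sinh2x\le e^{-2B}$. Hence boundary values in $[\tanh B,1]$ at depth $\ell$ affect $\ln r$ by at most $e^{-2B\ell}\ln\coth B$. Also $2S/\sinh2x\le1/B$ and $0\le b\,\partial_b\ln\theta\le1$. Iteration therefore expresses the derivatives as positive, uniformly convergent series.

By Griffiths' inequalities, spin and link expectations in the graph lie between their free and plus values in a ball. So they converge to $r_\circ$ and $\theta\oplus(rr')$. Since $\langle k\rangle\langle S\rangle^2<\infty$, the first derivatives of $N^{-1}\mathbb E\ln Z_N$ converge boundedly. Integration from $b=0$ gives $\psi$ and (2.2). ∎

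The comparison of boundary conditions follows [13,14]. The contraction is the real form of the Schwarz–Pick contraction familiar from Lee–Yang theory on trees; see, e.g., [18].

Let $L$ and $L_2$ be the operators on $L^2(q)$ with kernels $\nu\theta$ and $\nu\theta^2$. They are compact and symmetric, with positive kernels. By Jentzsch's theorem, $\rho(b)=\|L\|$ is a simple isolated eigenvalue with an eigenfunction $\phi>0$, which we normalize by $\|\phi\|=1$. The function $\rho$ is continuously differentiable and increases strictly from $0$ to $\nu$. Define $T_c=1/b_c$ by $\rho(b_c)=1$. This is a criterion of the type introduced in [16,17].

**Proposition 1.** *For all $\mu>2$ and $\lambda>3$, $T_c$ is finite, and the spontaneous magnetization is positive exactly when $T<T_c$. As $\kappa\to\infty$,*

$$T_c\sim\nu\langle S^2\rangle\quad(\mu>3),\qquad T_c\sim\Big[\nu(\mu-1)\int_0^\infty\frac{\tanh x}{x^{(\mu+1)/2}}\,dx\Big]^{2/(\mu-1)}\quad(2<\mu<3).$$

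*Proof.* Put $u(S)=\mathbb E[r\mid S]$. From $r\le BS+\sum a_j$ we get $(1-\rho)\langle\phi u\rangle\le B\langle S\phi\rangle$, so there is no order above $T_c$. Theorem 1 below, whose proof uses only $\rho(b_c)=1$, gives no order at $T_c$ and order just below it. Monotonicity extends the order to all $T<T_c$.

For $\mu>3$ we have $\theta/b\to SS'$ in $L^2(q\times q)$ as $b\to0$, which gives the first formula.

For $\mu<3$ put $S=e^x$ and $\ell=\ln(1/b)$. Then $L$ is unitarily equivalent to the operator on $L^2(0,\infty)$ with kernel

$$\nu(\mu-1)b^{(\mu-1)/2}\mathcal G(x+x'-\ell),\qquad \mathcal G(x)=e^{-(\mu-1)x/2}\tanh e^x .$$

The Schur test bounds the norm of the kernel $\mathcal G(x+x'-\ell)$ by $\int\mathcal G$. The test function $\mathbf 1_{[0,\ell]}$ gives the lower bound $\int\mathcal G(x)(1-|x|/\ell)_+\,dx$, which tends to $\int\mathcal G$. ∎

## 3. Definitions: amplitude ratios and scaling functions

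We use the signed reduced temperature $\tau=(T-T_c)/T_c$. The cooperative entropy, heat capacity, susceptibility and magnetocaloric coefficient are

$$s=\partial_T(T\psi_s)|_h,\quad c_h=T\partial_Ts|_h,\quad\chi_T=\partial_hm|_T,\quad m_T=-T\partial_Tm|_h .$$

The total magnetization is $M=m+\langle S\tanh BS\rangle$. For $\mu>3$ the last term adds only a bounded background to the susceptibility.

Zero-field values mean $h\downarrow0$. Our estimates are uniform in this limit, so upper and lower limits have the same asymptotics.

The amplitudes are defined as in [3], with $h$ in units of $T_c$. At zero field,

$$m\sim B_-|\tau|^\beta,\qquad \chi_T\sim\Gamma_\pm|\tau|^{-\gamma},\qquad c_h|\tau|^{\alpha}\to A_\pm ,$$

where $\pm$ is the sign of $\tau$. At $\tau=0$ we write $h\sim D_cm^\delta$ and $c_h\sim A_ch^{-\alpha_c}$. The conventional factors $1/\alpha$ and $1/\alpha_c$ are absorbed into $A_\pm$ and $A_c$. The ratios of interest are $\Gamma_+/\Gamma_-$, $A_+/A_-$ and

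$$R_\chi^\pm=\Gamma_\pm D_cB_-^{\delta-1},\qquad R_c^\pm=A_\pm\Gamma_\pm/B_-^2,\qquad R_A=A_cD_c^{-(1+\alpha_c)}B_-^{-2/\beta}.$$

Given a magnetization scale $m_*(|\tau|)$ and a constant $A$, put $x=m/m_*$. The scaling functions are the following limits at fixed $x$:

$$\frac h{A|\tau|m_*}\to H_\pm,\quad\frac{T_cs}{Am_*^2}\to\mathcal S,\quad A|\tau|\chi_T\to\chi_\pm,\quad\frac{|\tau|m_T}{m_*}\to\mathcal M_\pm,\quad\frac{T_c|\tau|c_h}{Am_*^2}\to\mathcal C_\pm .$$

## 4. Results

Put $p=\min(2,\lambda-3)$. With $\phi$ and $L_2$ evaluated at $b_c$, define

$$\varrho=b_c\rho'(b_c),\qquad\zeta=\frac{\langle k\rangle}\nu\langle S\phi\rangle,\qquad A=\frac{\varrho\,T_c}{\zeta\langle S\phi\rangle},$$

$$g=\begin{cases}\dfrac{c_\lambda\langle\phi^{\lambda-1}\rangle}{(\lambda-2)\langle k\rangle\nu^{\lambda-2}}\displaystyle\int_0^\infty x^{2-\lambda}\tanh^2x\,dx,&3<\lambda<5,\\[3mm]\dfrac{c_5\langle\phi^4\rangle}{3\langle k\rangle\nu^3},&\lambda=5,\\[3mm]\dfrac{\nu_3}{3\nu^3}\langle\phi^4\rangle+\dfrac{\nu_2^2}{\nu^4}\langle\phi^2Q\phi^2\rangle,&\lambda>5.\end{cases}$$

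Here $\nu_2=\mathbb EK(K-1)$, $\nu_3=\mathbb EK(K-1)(K-2)$ and $Q=L_2(1-L_2)^{-1}$.

**Theorem 1 (fixed degree law).** *Fix $\mu>2$, $\lambda>3$ and $\kappa\ge2$. Let $\tau\to0$ and $h\downarrow0$ at any relative rate. Then $m\to0$ and*

$$h=Am\,\big[\tau+W(m)+o(|\tau|+W(m))\big],\qquad s\sim-\frac A{2T_c}m^2, \tag{4.1}$$

$$\chi_T\sim\frac1{A[\tau+W_1(m)]},\qquad m_T\sim\frac m{\tau+W_1(m)},\qquad c_h\sim\frac A{T_c}\,\frac{m^2}{\tau+W_1(m)} . \tag{4.2}$$

*Here $W(m)=(g/\varrho)(m/\zeta)^p$, multiplied by $\ln(1/m)$ if $\lambda=5$, and $W_1=(p+1)W$. For $\mu\le3$, the formula for $\chi_T$ requires $|\tau|m=O(h)$.*

For the second theorem, introduce the saturated strength $\tilde S$ and a degree average $J$:

$$\tilde S=T_c\,G(S/T_c),\qquad G(y)=\frac{\langle S\tanh yS\rangle}{\langle S^2\rangle},\qquad J(z)=(\lambda-3)\int_1^\infty x^{2-\lambda}\tanh^2(xz)\,dx .$$

**Theorem 2 (large degrees).** *Fix $\mu,\lambda>3$. Let $\kappa\to\infty$, $\tau\to0$ and $h/T\downarrow0$ at any relative rates. Then $m\to0$, and (4.1) and (4.2) hold with $A\sim\nu T_c/(\langle k\rangle\langle S^2\rangle)$ and*

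$$W_1(m)=\frac{\langle\tilde S^2J(m\tilde S/m_1)\rangle}{\langle S^2\rangle},\qquad W(m)=\frac1m\int_0^mW_1,\qquad m_1=\frac{\lambda-1}{\lambda-2}\langle S^2\rangle. \tag{4.3}$$

The annealed solution corresponds to $\tilde S=S$ in (4.3). On the quenched network, $\tilde S\asymp\min(S,T_c)$.

### 4.1. Critical amplitude ratios

At zero field and $\tau<0$, equation (4.1) gives $W(m)\sim|\tau|$. Hence $\tau+W_1\sim p|\tau|$. At $\tau=0$ it gives $h\sim AmW(m)$. Substitution in (4.2) yields the upper part of Table 1.

**Table 1.** Amplitude ratios and scaling functions on the quenched network. Ratios containing $\Gamma_\pm$ require $\mu>3$. All other entries hold for every $\mu>2$, with $x>1$ when $\tau<0$.

| | $\lambda>5$ | $3<\lambda<5$ |
|---|---|---|
| $A_+/A_-$, $R_c^+$ | $0$ | $0$ |
| $R_\chi^+$ | $1$ | $1$ |
| $\Gamma_+/\Gamma_-$ | $2$ | $\lambda-3$ |
| $R_\chi^-$ | $1/2$ | $1/(\lambda-3)$ |
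| $R_c^-$ | $1/4$ | $1/(\lambda-3)^2$ |
| $R_A$ | $1/3$ | $1/(\lambda-2)$ |
| $H_\pm(x)$ | $x^3\pm x$ | $x^{\lambda-2}\pm x$ |
| $\mathcal S(x)$ | $-x^2/2$ | $-x^2/2$ |
| $\chi_\pm(x)$ | $(3x^2\pm1)^{-1}$ | $[(\lambda-2)x^{\lambda-3}\pm1]^{-1}$ |
| $\mathcal M_\pm(x)$, $\mathcal C_\pm(x)$ | $x\chi_\pm$, $x^2\chi_\pm$ | $x\chi_\pm$, $x^2\chi_\pm$ |

For example, at $\mu=4$ and $\lambda=6$ the annealed values are $\beta=1$ and $\Gamma_+/\Gamma_-=1$. The quenched values are $1/2$ and $2$.

For $2<\mu\le3$, isolated strong spins produce a separate singularity. Write $r_\circ=t\oplus n$. Then $1-r_\circ^2\ge(1-t^2)(1-n^2)/4$. Moreover $n\le\bigoplus_jr_j<1$, a bound independent of the root's strength. Thus

$$\partial_BM\ge\mathbb E[S^2(1-r_\circ^2)]\ge c\,\langle S^2\operatorname{sech}^2BS\rangle\to\infty\qquad(B\downarrow0)$$

at every temperature. For $\mu<3$ one also has $\langle S\tanh BS\rangle\asymp B^{\mu-2}$. The critical isotherm of the *total* magnetization therefore has exponent

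$$\delta_M=\max\{p+1,\ 1/(\mu-2)\},$$

while $\beta=1/p$ is unchanged.

### 4.2. Scaling functions

Choose $m_*$ by $W(m_*)=|\tau|$. Then $W(xm_*)/|\tau|\to x^p$, and (4.1) and (4.2) give the lower part of Table 1. Up to the normalization of $x$, these are the functions found in [8] and in Regions I and III of [3]. On the quenched network they hold for all $\mu$.

The same argument applies at $\lambda=5$. There the first column of scaling functions holds, with $m_*\asymp(|\tau|/|\ln|\tau||)^{1/2}$. The lines $\mu=5$ and $\mu=\lambda$ carry no logarithms of their own.

### 4.3. Crossover to the annealed solution

Let $W_1^{\rm ann}$ denote (4.3) with $\tilde S=S$. Suppose that $1/\kappa\ll m\ll1$, and recall that $T_c\asymp\kappa$.

For any fixed $R$, we have $\tilde S\sim S$ uniformly on $S\le R/m$. The range $S>R/m$ contributes $O((m/R)^{\mu-3})$ to both $W_1$ and $W_1^{\rm ann}$. The range $S\asymp1/m$ contributes at least $c\,m^{\mu-3}$. Letting $R\to\infty$ gives $W_1\sim W_1^{\rm ann}$, and likewise $W\sim W^{\rm ann}$.

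Now $W_1^{\rm ann}=\mathbb E\tanh^2(mZ/m_1)$, where $Z$ is a product of independent Pareto variables with tail indices $\lambda-3$ and $\mu-3$. Therefore

$$W_1^{\rm ann}\sim\text{const}\cdot m^{p'}\ln^j(1/m),\qquad p'=\min(2,\lambda-3,\mu-3),$$

where $j+1$ is the number of entries that attain the minimum. In this window the scaling functions and ratios are those of Table 1 with $p$ replaced by $p'$. This recovers all three columns of [3] and extends the scaling functions to their borders.

In Region II, put $X=mT_c/m_1$ and substitute $S=T_cy$ in (4.3). At fixed $X$, monotone convergence gives

$$T_c^{\mu-3}W_1\to\mathcal W_1(X)=(\mu-3)\int_0^\infty y^{-\mu}G(y)^2J\big(XG(y)\big)\,dy,\qquad T_c^{\mu-3}W\to\mathcal W(X)=\frac1X\int_0^X\mathcal W_1 .$$

The integral converges because $G(y)\asymp\min(y,1)$ and $0<\mu-3<p$. With $\hat\tau=\tau T_c^{\mu-3}$ fixed, Theorem 2 gives the **crossover equation of state**

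$$\frac{T_c^{\mu-2}}{Am_1}\,h\to X\,[\hat\tau+\mathcal W(X)]. \tag{4.4}$$

On the coexistence curve $\hat\tau=-\mathcal W(X)$, the effective amplitude ratios are

$$\frac{\chi_T(|\tau|)}{\chi_T(-|\tau|)}\to p_{\rm eff}(X)=\frac{X\mathcal W'(X)}{\mathcal W(X)},\qquad\frac{T_c\,c_h\chi_T\tau^2}{m^2}\to\frac1{p_{\rm eff}(X)^2}. \tag{4.5}$$

As $X\to\infty$, rescaling $y$ by $1/X$ gives $\mathcal W_1\sim\text{const}\cdot X^{\mu-3}$. As $X\to0$, $\mathcal W_1\sim\text{const}\cdot J(X)$, which varies regularly with index $p$. Both limits follow by dominated convergence.

Thus $p_{\rm eff}$ tends to the annealed value $\mu-3$ for $|\tau|\gg\kappa^{3-\mu}$, and to the quenched value $p$ for $|\tau|\ll\kappa^{3-\mu}$.

### 4.4. Proof of Theorems 1 and 2

We treat the two limits together, calling them (F) for Theorem 1 and (L) for Theorem 2. As in [6], we split the recursion into a linear part and a remainder controlled by second moments. Constants do not depend on $S$, nor on $\kappa$ in (L). From now on $\phi$ is evaluated at $b$.

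**Step 0. The operators.** We use three facts.

- **(a)** $\phi\asymp\min(S,\nu)$ and $\nu\theta(S,S')\le C\phi(S)\phi(S')$.
- **(b)** The other eigenvalues of $L$, and $\rho_2=\|L_2\|$, are at most $1-1/C$. In (L), $\rho_2\to0$.
- **(c)** $b\rho'(b)\sim\varrho$, so $1-\rho=\varrho\tau(1+o(1))$. In (L), $\varrho\to1$ and $\phi\sim\tilde S/\|S\|$ uniformly.

In (F) they follow from $\tanh b\le\theta<1$ and continuity in $b$.

In (L), the kernels $\theta/b$ and $\partial_b\theta$ tend to $SS'$ in $L^2(q\times q)$, while $\theta^2/b\to0$. This gives (b), $\nu b\langle S^2\rangle\to1$, $b\rho'\to1$, and $\phi\to S/\|S\|$ in $L^2$. Next,

$$\theta(S,S')\le\min(1,bS)\min(S',1/b).$$

Hence replacing $\phi$ by $S/\|S\|$ on the right of $\rho\phi=L\phi$ costs $o(\nu\min(1,bS))$. This proves (c), and (a) follows.

By (a), $|Lf|\le C\phi\,\langle\phi|f|\rangle$. The same holds for $L_2$ and $b\,\partial_bL$, whose kernels are smaller. Also $\phi^2\le CS\phi$, and $S\phi$ has a fixed integrable majorant: $CS$ in (F) and $CS^2$ in (L). Consequently

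$$0\le f\le1,\quad f\to0\text{ in measure}\quad\Longrightarrow\quad\langle S\phi f\rangle\to0. \tag{4.6}$$

**Step 1. Exact equations.** In Steps 1–6, $\mathbb E$ is conditional on the strength $S$ of the receiving node.

A dot denotes either $\partial_B$ or $b\,\partial_b$, so that $\dot B$ is $1$ or $0$. Write $r^{(0)}=r$ and $r^{(1)}=\dot r$, and likewise for a message $a$. For $i=0,1$ define

$$u_i=\mathbb Er^{(i)},\qquad w_i=\mathbb E[r\,r^{(i)}],\qquad y_i=\nu\,\mathbb Ea^{(i)},\qquad z_i=\nu\,\mathbb E[a\,a^{(i)}].$$

These functions of $S$ are bounded, by Lemma 1. Put $F_0=BS$. Put $F_1=S$ for the field derivative and $F_1=(b\,\partial_bL)u_0$ for the temperature derivative.

Then $y_i=Lu_i$ and $z_i=L_2w_i$, except that for the temperature derivative

$$y_1=Lu_1+F_1,\qquad0\le z_1-L_2w_1\le z_0. \tag{4.7}$$

Let $n_j=a_1\oplus\dots\oplus a_j$, and define $K_0$ and $K_1$ by

$$\mathbb P(K_0=j)=\mathbb P(K>j)/\nu,\qquad\mathbb P(K_1=j)=(j+1)\mathbb P(K=j+1)/\nu .$$

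One can take $K_0$ uniform on $\{0,\dots,K_1\}$. The variables $K_i/\nu$ are tight, and $\mathbb P(K_i\ge\nu/C)\ge1/C$.

Put $\bar n_i=\mathbb En_{K_i}$, $V_i=\mathbb En_{K_i}^2$ and $v=y_0/\nu$. Since $1-(1-a)(1-a')\le a\oplus a'\le a+a'$,

$$1-(1-v)^j\le\mathbb En_j\le\min(1,jv). \tag{4.8}$$

We now use the identities

$$n\oplus a-n=\frac{a(1-n^2)}{1+an},\qquad\partial_a(n\oplus a)=\omega(n,a):=\frac{1-n^2}{(1+an)^2}.$$

Adding the messages in (2.1) one at a time ($i=0$), or differentiating (2.1) ($i=1$), gives

$$u_i=F_i+Lu_i-\Delta_i-\Xi_i,\qquad\Delta_i=\nu\,\mathbb E\Big[a^{(i)}\Big(1-\frac{1-n^2}{(1+an)^{1+i}}\Big)\Big]. \tag{4.9}$$

Here $n=n_{K_i}$ is independent of $(a,\dot a)$. The field remainders are

$$\Xi_0=BS+\mathbb E[n_K-r],\qquad\Xi_1=\dot BSw_0+\nu\,\mathbb E\big[\dot a\,(\omega(n,a)-\omega(t\oplus n,a))\big].$$

Set $Y_0=BSu_0$ and $Y_1=\dot BSu_0$. We have $BS-t\le BSt^2$, $t+n_K-r=tn_Kr$ and $0\le-\partial_n\omega\le2(n+a)$. Hence

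$$0\le\Xi_0\le2Y_0,\qquad0\le\Xi_1\le Y_1+2t\,[y_1(t+\bar n_1)+z_1]. \tag{4.10}$$

The factor in parentheses in (4.9) equals $n^2+(1-n^2)[1-(1+an)^{-1-i}]$. Therefore

$$\Delta_i\ge y_iV_i,\qquad0\le y_iV_i+(1+i)z_i\bar n_i-\Delta_i\le5z_iV_i. \tag{4.11}$$

Finally, decompose $r\,r^{(i)}$ in the same way, starting from $t$. With $n'=t\oplus n$, each message contributes $a^{(i)}(a+(2-i)n')$ times a factor in $[1-4n',1]$. The field itself contributes between $0$ and $Y_i$. Thus

$$-C\,[z_i(\bar n_i+t)+y_i(V_i+t)]\le w_i-z_i-(2-i)y_i\bar n_i\le2y_it+Y_i. \tag{4.12}$$

**Step 2. The leading profile.** Let $e_i=\langle\phi u_i\rangle$, $f_i=\langle\phi F_i\rangle$ and $\epsilon=e_0\le1$. Note that $f_0\asymp B$. Projecting (4.9) on $\phi$ gives

$$f_i=(1-\rho)e_i+\langle\phi(\Delta_i+\Xi_i)\rangle . \tag{4.13}$$

In particular $\langle\phi\Delta_0\rangle\to0$. On the other hand, $y_0\ge\nu\tanh b\,\langle u_0\rangle\ge\epsilon^2/C$. So (4.8) and (4.11) give $\Delta_0\ge y_0\bar n_0^2\ge\epsilon^6/C$. Hence $\epsilon\to0$.

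We claim that

$$f_i=o(e_i),\qquad y_i\sim e_i\phi\ \text{ uniformly in }S,\qquad\langle\phi\,|u_i-e_i\phi|\rangle=o(e_i). \tag{4.14}$$

We prove this for $i=0$ first. That case shows that the temperature derivative has $f_1\sim\varrho\epsilon$ and $F_1\le Cf_1\phi$. In every case we may therefore start from $y_i\le C(e_i+f_i)\phi$.

Put $\mathcal N=\mathbb E\min(1,K_1\epsilon\phi/\nu)$, so that $V_i\le\bar n_i\le C\mathcal N$. The functions $\mathcal N$, $t$ and $u_0$ tend to zero in measure, and $z_i\le y_i$. By (4.6), (4.10) and (4.11),

$$\langle\phi Y_i\rangle=o(f_i),\qquad\langle\phi(\Delta_i+\Xi_i)\rangle=o(e_i+f_i).$$

Then (4.13) gives $f_i=o(e_i)$. So $d=u_i-Lu_i$ satisfies $\langle\phi|d|\rangle=o(e_i)$.

The function $y=Lu_i$ solves $y=Ly+Ld$, with $|Ld|=o(e_i)\phi$. By (b), its component $y_\perp$ orthogonal to $\phi$ has norm $o(e_i)$. Hence $y=\rho^2e_i\phi+Ly_\perp+Ld\sim e_i\phi$ uniformly. This proves (4.14).

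**Step 3. Second moments.** Apply $L_2$ to the upper bound in (4.12), and use (b). We obtain

$$\|z_i\|\le C\rho_2\,e_i\,\|\phi(\mathcal N+t)\|+o(f_i),\qquad\text{and hence}\quad\langle\phi w_i\rangle=o(e_i). \tag{4.15}$$

The extra term in (4.7) is included, because the case $i=0$ gives $\|z_0\|=o(\epsilon)=o(f_1)$.

**Step 4. The field.** Define

$$\Lambda_i=\big\langle\phi^2\,\mathbb E\tanh^2(K_i\epsilon\phi/\nu)\big\rangle,\qquad\Sigma=\Lambda_1+B/\epsilon,\qquad\Omega=\Lambda_1+|1-\rho| .$$

All three tend to zero, and $\|\phi\mathcal N\|^2\le C\Lambda_1$ by Jensen's inequality. We show that $\|\phi t\|^2=o(\Sigma)$.

Where $\min(S,\nu)\le1/\epsilon$, we have $\phi\le C/\epsilon$. This range contributes at most $C(B/\epsilon)\langle S\phi t\rangle=o(B/\epsilon)$.

The remaining range exists only in (L), when $\epsilon\nu>1$. Since $B=o(\epsilon)$, it contributes at most

$$C\epsilon^{\mu-3}\int_1^\infty x^{2-\mu}\tanh^2(xB/\epsilon)\,dx=o(\epsilon^{\mu-3}).$$

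In that case the strengths in $[1/\epsilon,2/\epsilon]$ give $\Lambda_1\ge\epsilon^{\mu-3}/C$. This proves the assertion.

Together with (4.10) and (4.15), it yields

$$\langle\phi\,\Xi_i\rangle=o(f_i+e_i\Sigma). \tag{4.16}$$

**Step 5. Replacing messages by their mean.** Let $v_2=\mathbb Ea^2=z_0/\nu$. For every $j$,

$$\big|\mathbb En_j^2-\tanh^2(jv)\big|\le C\min(1,jv)\,v_2/v. \tag{4.17}$$

We prove this by Lindeberg's replacement method. Uniformly in $x\ge0$ and $0\le a<1$,

$$\operatorname{sech}^2(x+\operatorname{artanh}a)=\operatorname{sech}^2x\,\big[1-2a\tanh x+O(a^2)\big].$$

In $1-n_j^2=\operatorname{sech}^2\sum_l\operatorname{artanh}a_l$, replace the summands by $v$ one at a time. Each replacement changes the expectation by at most $Cv_2\,\mathbb E\operatorname{sech}^2x$, where $x$ is the sum of the other terms. We have $\operatorname{sech}^2x\le4e^{-2x}$ and $\mathbb E\frac{1-a}{1+a}\le e^{-v}$. The total change is therefore at most $Cjv_2e^{-(j-1)v}$, which proves (4.17).

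By (4.14) and (4.17),

$$\langle\phi^2V_i\rangle=\Lambda_i(1+o(1))+O\big(\|z_0\|\,\|\phi\mathcal N\|/\epsilon\big). \tag{4.18}$$

Insert (4.11), (4.15), (4.16) and (4.18) in (4.13):

$$f_i(1+o(1))=e_i\big[1-\rho+\Lambda_i+O(\rho_2\|\phi\mathcal N\|^2)+o(\Sigma)\big]. \tag{4.19}$$

For $i=0$, the term $o(\epsilon\cdot B/\epsilon)$ can be absorbed on the left. This gives $B=O(\epsilon\Omega)$, and so $\Sigma=O(\Omega)$. It follows that $f_i=O(e_i\Omega)$ for both values of $i$.

**Step 6. The nonlinear term.** We show that

$$f_i=e_i\,[1-\rho+U_i+o(\Omega)],\qquad U_0=\varrho W(\zeta\epsilon),\quad U_1=\varrho W_1(\zeta\epsilon), \tag{4.20}$$

where $U_0\asymp U_1\asymp\Lambda_1$ and $U_1\ge(1+c)U_0$ for some $c>0$.

*Limit (F), $\lambda\le5$.* Here $\mathcal N=O(\epsilon^{\min(1,p)}\ln(1/\epsilon))$ and $\Lambda_1\ge\epsilon^p/C$. So $\|\phi\mathcal N\|^2=o(\Lambda_1)$. As $j\to\infty$,

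$$\mathbb P(K_1=j)\sim\frac{c_\lambda\,j^{2-\lambda}}{\nu\langle k\rangle}\sim(\lambda-2)\,\mathbb P(K_0=j).$$

Summation gives $\Lambda_i\sim U_i$, and (4.19) becomes (4.20).

*Limit (F), $\lambda>5$.* Now $\Lambda_1\asymp\epsilon^2$, and the second moments contribute at leading order. We have

$$\mathbb EK_i=\frac{\nu_2}{(2-i)\nu},\qquad\mathbb EK_i(K_i-1)=\frac{\nu_3}{(3-2i)\nu}.$$

By (4.8), $(2-i)\bar n_i\sim\nu_2\epsilon\phi/\nu^2$ uniformly. Steps 3–5 give

$$\|z_i\|=O(e_i\Omega^{1/2}),\qquad\|\bar n_i+t\|=O(\Omega^{1/2}),\qquad\langle V_i+t\rangle=O(\Omega).$$

Thus both error bounds in (4.12), and the error for $z_1$ in (4.7), are $O(e_i\Omega)$; the former in $L^1(q)$ and the latter in $L^2(q)$. Applying $L_2$ and inverting $1-L_2$, we get in $L^2(q)$

$$z_i=\frac{\nu_2}{\nu^2}\,\epsilon e_i\,Q\phi^2+o(e_i\Omega/\epsilon). \tag{4.21}$$

In particular $\langle v^2+v_2\rangle=O(\Omega)$.

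Next, $0\le\sum_{l\le j}a_l-n_j\le2\sum_{l<l'\le j}a_la_{l'}$. Hence

$$0\le j(j-1)v^2+jv_2-\mathbb En_j^2\le C_j\,v\,(v^2+v_2).$$

Since $\mathbb EK_i^2<\infty$, dominated convergence gives

$$\langle\phi^2V_i\rangle=\mathbb E[K_i(K_i-1)]\,\langle\phi^2v^2\rangle+\mathbb E[K_i]\,\langle\phi^2v_2\rangle+o(\Omega).$$

The last term of (4.11) is negligible, because $\langle\phi w_i\rangle=o(e_i)$ implies $\sup z_i=o(e_i)$. Combining these formulas,

$$\langle\phi\Delta_i\rangle=\epsilon^2e_i\Big[\frac{\nu_3\langle\phi^4\rangle}{(3-2i)\nu^3}+\frac{2+i}{2-i}\,\frac{\nu_2^2}{\nu^4}\langle\phi^2Q\phi^2\rangle\Big]+o(e_i\Omega).$$

The bracket equals $g$ for $i=0$ and $3g$ for $i=1$. With (4.13) and (4.16), this proves (4.20).

*Limit (L).* The $O$-term in (4.19) is $o(\Lambda_1)$, because $\rho_2\to0$. Uniformly in $x>0$,

$$\mathbb P(K_1>\kappa x)\sim\min(1,x^{3-\lambda}).$$

A relative change $o(1)$ in the argument of $\tanh^2$ changes its value by a relative amount $o(1)$, uniformly. Hence (c) and $\langle k\rangle/\kappa\to(\lambda-1)/(\lambda-2)$ give $\Lambda_1\sim U_1$. Since $K_0$ is uniform on $\{0,\dots,K_1\}$ and $K_1\ge\kappa-2$, a Riemann sum gives $\Lambda_0\sim U_0$. Concavity of $\tanh$ gives $W\ge W_1/3$.

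It remains to show that $W_1\ge(1+c)W$. The function $W$ is obtained from $W_1$ by replacing $J$ with $J_0(z)=z^{-1}\int_0^zJ$. The ratio $J/J_0$ is continuous, exceeds $1$, and tends to $p+1$ as $z\to0$. So it is bounded away from $1$ on $(0,1]$.

It therefore suffices that the range $m\tilde S\le m_1$ carries a fixed fraction of $W$. If the complementary range is nonempty, then $T_c>m_1/m$, and that range contributes $O(m^{\mu-3})$. The strengths in $[m_1/(2m),m_1/m]$ lie in the first range and then contribute at least $m^{\mu-3}/C$. This proves (4.20).

In all three cases, $f_0>0$ implies $1-\rho+U_0\ge-o(\Omega)$. Together with $U_1\ge(1+c)U_0$, this gives $1-\rho+U_1\asymp\Omega$. Hence, uniformly down to $h=0$,

$$e_1\sim\frac{f_1}{1-\rho+U_1}. \tag{4.22}$$

**Step 7. The observables.** Decompose $r_\circ-t$ and $\dot r_\circ$ as in Step 1. Each message enters with a factor between $1-3n'$ and $1$, where $n'$ combines the field and the other messages. After size-biasing the root degree, $\mathbb En'\le u_0$. By (4.6) and (4.14),

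$$m\sim\zeta\epsilon,\qquad\dot m=\zeta e_1(1+o(1))-\dot B\,\mathbb E[S^2(r_\circ^2-t^2)].$$

For $\mu>3$ the last term is bounded. It is then negligible, since $e_1\to\infty$ for the field derivative.

For $\mu\le3$, write $r_\circ=t\oplus n$ and use $r_\circ^2-t^2\le2(1-t^2)n$. The last term is at most $C\epsilon\langle S^2\operatorname{sech}^2BS\rangle=o(\epsilon/B)$. If $|\tau|m=O(h)$, then (4.20) gives $\epsilon/B=O(1/\Omega)=O(e_1)$, so the term is again negligible. In all cases $B\,\partial_Bm=O(\epsilon)$.

Now $f_0=B\langle S\phi\rangle$. Also $f_1=\langle S\phi\rangle$ for the field derivative, and $f_1\sim\varrho\epsilon$ for the temperature derivative. Put $\mathcal D=b\,\partial_b+B\,\partial_B$, so that $m_T=\mathcal Dm$. Then (4.20) and (4.22) give the formulas for $h$, $\chi_T$ and $m_T$.

For the thermal quantities, use the second formula of (2.2). Its kernel satisfies $\nu b\,\partial_b\theta\le C\phi(S)\phi(S')$. So dropping the denominator costs $O(\langle\phi w_0\rangle^2)=o(\epsilon^2)$, and (4.14) gives

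$$b\,\partial_b\psi_s\sim\frac{\langle k\rangle}{2\nu}\,\varrho\,\epsilon^2 .$$

Apply $b\,\partial_b$ to the exact formula once more. The terms from differentiating $\theta$ are $O(\epsilon^2)$, since $|(b\,\partial_b)^2\theta|\le C\theta$. In the other terms, dropping the denominator costs $O(\langle\phi w_0\rangle\langle\phi w_1\rangle)=o(\epsilon e_1)$. Here $e_1\asymp\epsilon/\Omega$, so

$$(b\,\partial_b)^2\psi_s\sim\frac{\langle k\rangle}\nu\,\varrho\,\epsilon\,e_1 .$$

By (2.2), $\psi_s$ vanishes at zero field for $b\le b_c$. Integrate from there, first in $b$ and then in $B$. Monotonicity of $r$ gives $\psi_s=O(|\tau|\epsilon^2+B\epsilon)=o(\epsilon^2)$.

Finally, $s=\psi_s-\mathcal D\psi_s$ and $c_h=\mathcal D^2\psi_s-\mathcal D\psi_s$. The terms containing $B\,\partial_B$ are $O(\epsilon^2\Omega)$ in $s$ and $O(\epsilon^2)$ in $c_h$, so they are negligible. Since $\langle k\rangle\varrho/(\nu\zeta^2)=A/T_c$, the formulas for $s$ and $c_h$ follow. ∎

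## 5. Conclusions

Freezing the links destroys the symmetry between $\mu$ and $\lambda$ of the annealed solution. Table 2 summarizes the differences.

**Table 2.** Annealed and quenched networks for $\lambda>3$.

| | Annealed approximation [1–3] | Quenched network |
|---|---|---|
| $T_c$ for $2<\mu\le3$ | infinite | finite |
| $1/\beta=\Gamma_+/\Gamma_-$ for $\mu>3$ | $\min(2,\lambda-3,\mu-3)$ | $\min(2,\lambda-3)$ |
| Logarithms in the cooperative part | all borders of Regions I–III | $\lambda=5$ only |
| Region II behaviour | asymptotic | window $\kappa^{3-\mu}\ll\lvert\tau\rvert\ll1$ |

For large degrees and $\mu>3$, the leading effect of quenching is to replace each strength $S$ by its saturated value $\tilde S$. Equations (4.4) and (4.5) then describe the passage between the two columns, with no adjustable parameter. We have not treated $\lambda\le3$, correlations between degree and strength, or the large-degree scaling functions for $\mu\le3$.
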